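# Optimal investment under many defaults: the sharp complexity of the recursive system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential utility maximization with $n$ contagious defaults leads to a recursive system with one equation for each of the $2^n$ default scenarios. We determine how many scenarios must be examined in order to solve it. Suppose that the portfolio constraints are convex and that the certainty equivalent ranges over an interval of length $M$. For accuracy $\varepsilon$, the answer is governed by the exponent
$$\kappa=\frac{M}{\log M}+\log_2\log\frac1\varepsilon .$$
When $M$, $1/\varepsilon$ and the total default intensity are $n^{o(1)}$, and $\kappa\to\infty$, a nested simulation scheme examines $n^{(1+o(1))\kappa}$ scenarios, whatever the contagion structure. No randomized algorithm does better, once the total intensity exceeds a multiple of $M+\log(1/\varepsilon)$. For total intensities of order $n$, the complexity is $n^{\Theta(\kappa)}$ for all $2\le M\le n$ and $\varepsilon\ge1/n$, even with one asset and no constraint. With nonconvex constraints it is exponential in $n$ already for fixed $M$ and $\varepsilon$.

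## 1. Introduction

We consider an investor exposed to $n$ defaultable names. Each default may move asset prices and change the default intensities of the survivors. Jiao, Kharroubi and Pham [15] solved the exponential utility problem in such a market by decomposing it along the successive defaults. The result is a backward recursive system of quadratic BSDEs, indexed by the default scenarios. Recursive systems of this kind are now a standard tool in credit portfolio optimization [4, 5, 20].

Their drawback is their size. Even in the interacting intensity model of Jarrow and Yu [14], where each BSDE is an ordinary differential equation, there are $2^n$ equations. The numerical study in [15] has two names. The usual remedy is to group the names into a few exchangeable classes, as discussed in [4]. The question addressed here is whether a large heterogeneous portfolio can be treated without going through the whole system.

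We show that it can, and we find the best possible cost. The relevant parameter is the oscillation $M$ of the solution, the quantity controlled by the a priori estimates for quadratic BSDEs. It is independent of $n$ when, for instance, the claim, the gross exposure and the expected returns are bounded. The $n$ nonlinear stages of the recursion can be replaced by
$$\frac{M}{\log M}+\log_2\log\frac1\varepsilon+O\Big(\frac{M}{\log^2M}\Big)\tag{1.1}$$
nested linear problems. Each consists in estimating the survival probability of a killed Markov chain. Each multiplies the cost by $n$ times a polynomial in $\log n$ and the other parameters. Conversely, every randomized algorithm has to pay such a factor $n$ a number of times given by the same expression (1.1).

The upper bound comes from a model-free inequality: one step of policy improvement reduces an error $G$ to at most $G-\log(1+G)$. The lower bound comes from a construction in which a spread $G$ between continuation values creates a difference between a hedgeable and an unhedgeable position. This difference is about $G-\log G$ for large $G$ and of order $G^2$ for small $G$, and it cannot be detected from few scenarios.

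Several ingredients have precedents. Policy iteration is a Newton method [19]; rates for controlled diffusions, with constants depending on the model, are in [12, 17]. Policy improvement by nested simulation was used for optimal stopping in [18]. Kearns, Mansour and Ng [16] showed that simulation can avoid enumerating the states, at a cost exponential in the horizon. Grill et al. [13] obtained a cost polynomial in $1/\varepsilon$ for smooth discounted Bellman equations by recursive linearization, which is the mechanism behind a depth $\log\log(1/\varepsilon)$. The bounds for multilevel Picard methods [1, 9] deteriorate rapidly with the Lipschitz constant or the effective horizon, and both grow here with the total intensity. The methods of [8, 21] allow an error proportional to the number of stages. Belomestny [2] determined, up to constants in the exponent, the cost of Lipschitz discounted problems; it is exponential in the smaller of the dimension and the horizon. To our knowledge, neither a subexponential algorithm for general contagion nor the exponent (1.1) was known.

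Our model is less general than that of [15] in that the coefficients depend on the state of a finite Markov chain, and not on the Brownian path. The lower bounds concern algorithms that access the claim by evaluating it. The polynomial factors are not optimized, and we make no claim of practical efficiency.

Section 2 describes the market. Section 3 formulates the investment problem and its cost. Section 4 constructs the simulation scheme, Section 5 proves the lower bounds, and Section 6 draws the consequences.

## 2. Multiple defaults model

### 2.1. Default scenarios

A *state* is a set $x\subset\{1,\dots,n\}$ of defaulted names, and we write $x^i=x\cup\{i\}$. The default process $X$ is a Markov chain started from $\varnothing$. It jumps from $x$ to $x^i$ with intensity $\lambda_i(x)\ge0$, where $\lambda_i(x)=0$ for $i\in x$. We put $\lambda(x)=\sum_i\lambda_i(x)$ and $N^i_t=\mathbf 1_{\{i\in X_t\}}$. The market information is generated by $X$ and an independent multidimensional Brownian motion $W$.

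### 2.2. Assets and claim

There are $d$ assets, whose cumulative returns follow
$$dR_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\sum_{i=1}^n\gamma_i(X_{t-})\,dN^i_t .$$
The vector $\gamma_i(x)\in[-1,\infty)^d$ gives the relative price jumps caused by the default of name $i$. The horizon is $1$, and the investor then has to deliver a claim $H(X_1)$. No symmetry, sparsity or regularity in $x$ is assumed.

## 3. The optimal investment problem

### 3.1. Value function and recursive system

A strategy is a bounded predictable process $\pi$ of invested amounts, with $\pi_t\in A(X_{t-})$. We normalize the risk aversion to $1$, so that the investor minimizes the expected loss
$$\mathbb E\exp\Big(H(X_1)-\int_0^1\pi_t\cdot dR_t\Big).\tag{3.1}$$
Put $c_x(a)=\frac12|\sigma(x)'a|^2-b(x)\cdot a$. We assume the following for every state $x$.

**(H1)** The set $A(x)\subset\mathbb R^d$ is closed, convex and contains $0$. The function $c_x(a)+\sum_i\lambda_i(x)e^{-a\cdot\gamma_i(x)}$ has bounded sublevel sets in $A(x)$.

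**(H2)** $\lambda(x)\le\Lambda$, and $c_x\ge-\Lambda$ on $A(x)$.

The second part of (H1) only ensures that minima are attained. It holds if $A(x)$ is compact or $\sigma(x)$ has rank $d$. The second part of (H2) holds if $b=\sigma\vartheta$ with a risk premium satisfying $|\vartheta|^2\le2\Lambda$.

Write $\Delta Y(t,x)=(Y(t,x^i)-Y(t,x))_i$. Once the logarithm of the default density is subtracted, the system of [15] takes the form
$$-\partial_tY(t,x)=f_x(\Delta Y(t,x)),\qquad Y(1,x)=H(x),\tag{3.2}$$
with
$$f_x(u)=\min_{a\in A(x)}\Big\{c_x(a)+\sum_i\lambda_i(x)\big(e^{u_i-a\cdot\gamma_i(x)}-1\big)\Big\}.$$
The expression in braces is jointly convex in $(a,u)$. Hence $f_x$ is convex. It is also nondecreasing, and
$$-2\Lambda\le f_x(u)\le\sum_i\lambda_i(x)(e^{u_i}-1).\tag{3.3}$$
Thus (3.2) is a locally Lipschitz cooperative system. It obeys the comparison principle and has a unique solution on $[0,1]$.

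By Itô's formula, $\exp(Y(t,X_t)-\int_0^t\pi\cdot dR)$ is a submartingale for every strategy, and a martingale for a minimizing feedback. The minimum of (3.1) is therefore $e^{Y(0,\varnothing)}$. Adding a constant to $H$ adds it to $Y$, so we can write a bound on the oscillation of $Y$ as

**(H3)** $0\le Y(t,x)\le M$ for all $(t,x)$.

### 3.2. The cost of solving the system

A *query* at a state $x$ returns $H(x)$ and the local data $\lambda_i(x)$, $\gamma_i(x)$, $b(x)$, $\sigma(x)$, $A(x)$. An algorithm may be randomized and may choose its queries adaptively.

**Definition 3.1.** The complexity $\mathcal Q=\mathcal Q(n,\Lambda,M,\varepsilon)$ is the smallest number of queries with which an algorithm computes $Y(0,\varnothing)$ within $\varepsilon$, with probability at least $2/3$, in every model satisfying (H1)–(H3).

Throughout, $n\ge3$, $\Lambda\ge1$, $M\ge2$ and $0<\varepsilon\le10^{-3}$. We set
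$$\kappa=\kappa(M,\varepsilon)=\frac M{\log M}+\log_2\log\frac1\varepsilon,\qquad B=\frac{\Lambda M\log n}{\varepsilon}.$$
The constants $c,C$ and those in $O(\cdot)$ are universal. Since $M/\log^2M>1$, an error $O(M/\log^2M)$ absorbs additive constants.

## 4. A nested simulation scheme

### 4.1. Killed chains and policy improvement

We begin with a discrete problem. Let $E_0,\dots,E_N$ be disjoint finite sets of nodes, with $\mathcal N$ nodes in all. A node $x\in E_j$, $j<N$, has at most $m$ successors $y\in E_{j+1}$ and a convex set of actions. It also has weights $w_{xy}(a)>0$ such that $\log w_{xy}$ is convex. For positive $v$, put
$$\mathcal Tv(x)=\min_a\sum_yw_{xy}(a)v(y).$$
We assume that the minimum is attained, and select a minimizer $a_v(x)$ by a fixed rule. We also assume that each node has an action with $\sum_yw_{xy}(a)\le1$.

Let $V$ be given on $E_N$, and define it elsewhere by $V=\mathcal TV$. Suppose that
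$$e^{-L}\overline V\le V\le\overline V$$
for known constants $\overline V>0$ and $L\ge2$. A query at a node returns its successors, actions and weights, or its terminal value.

A positive function $v$ is a *supersolution* if $v\ge V$ on $E_N$ and $v\ge\mathcal Tv$ elsewhere. Then $v\ge V$ everywhere. The constant $\overline V$ is a supersolution.

For a supersolution $v$, the kernel
$$K(x,y)=w_{xy}(a_v(x))\,\frac{v(y)}{v(x)}$$
is substochastic. Run the killed chain with kernel $K$, and let it survive a final test at $y\in E_N$ with probability $V(y)/v(y)$. Let $r(x)$ be its survival probability from $x$. Then $r=V/v$ on $E_N$ and $r=Kr$ elsewhere. The function $vr$ is the expected loss of the policy $a_v$.

**Lemma 4.1.** *If $v$ is a supersolution and $v\le e^GV$, then*
$$vr\le\frac{e^G}{1+G}\,V .$$

*Proof.* Put $\rho=\log(v/V)\in[0,G]$ and fix a nonterminal node $x$. Let $w_y$ and $w^*_y$ be the weights of the actions $a_v(x)$ and $a_V(x)$. Write $K(x,y)=\theta\nu_y$, where
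$$\theta=\frac{\mathcal Tv(x)}{v(x)}\le1,\qquad\nu_y=\frac{w_yv(y)}{\mathcal Tv(x)},\qquad\sum_y\nu_y=1.$$
Compare $a_v(x)$ with the action $(1-t)a_v(x)+ta_V(x)$, $0<t<1$. Minimality and log-convexity give $1\le\sum_y\nu_y(w^*_y/w_y)^t$. Differentiating at $t=0$, we get $\sum_y\nu_y\log(w_y^*/w_y)\ge0$. By Jensen's inequality,
$$\frac{V(x)}{\mathcal Tv(x)}=\sum_y\nu_y\frac{w^*_y}{w_y}e^{-\rho(y)}\ge\exp\Big(-\sum_y\nu_y\rho(y)\Big).$$
In other words, $\sum_y\nu_y\rho(y)\ge\rho(x)+\log\theta$.

Let $\psi=1-\rho/(1+G)$, so that $\psi\ge1/(1+G)$. Using $-\theta\log\theta\le1-\theta$, we obtain
$$K\psi(x)\le\theta\psi(x)-\frac{\theta\log\theta}{1+G}\le\theta\psi(x)+\frac{1-\theta}{1+G}\le\psi(x).$$
On $E_N$ we have $r=e^{-\rho}\le1/(1+\rho)\le\psi$. Backward induction gives $r\le\psi$ everywhere. Hence $vr/V\le e^\rho(1-\rho/(1+G))$. The right side increases with $\rho$ on $[0,G]$, which proves the claim. ∎

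The next theorem implements this improvement by simulation. Every iterate remains an exact supersolution, so sampling errors do not accumulate across levels.

**Theorem 4.1.** *There is a constant $C_0$ with the following property. Let $k\ge\kappa(L,\varepsilon)+C_0L/\log^2L$ be an integer, and put*
$$\delta=\frac{\varepsilon}{8(N+1)(L+1)},\qquad S=\Big\lceil\frac{\log(6k\mathcal N)}{2\delta^2}\Big\rceil .$$
*From $kS(N+1)$ independent uniform variables one can define a function $v_k$ which, with probability at least $2/3$, is a supersolution satisfying $v_k\le e^{\varepsilon/2}V$ at all nodes. Its value at any given node is computed with at most $[2S(N+1)(m+1)]^k$ queries.*

*Proof.* *Step 1: The scheme.* Put $v_0=\overline V$. Given $v=v_i$, draw a fresh array of $S(N+1)$ uniform variables. Let $\hat r(x)$ be the fraction of survivors among $S$ runs of the killed chain from $x$ driven by this array. The same array is used for all $x$. Define
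$$v_{i+1}(x)=v_i(x)\big[\hat r(x)+(2(N-j)+1)\delta\big],\qquad x\in E_j.\tag{4.1}$$
If $v_i$ fails to be a supersolution, we truncate the transition probabilities in any fixed way. The scheme is then always defined and its iterates are positive.

Condition on the earlier arrays, and suppose that $v_i$ is a supersolution. Hoeffding's inequality and a union bound show that $|\hat r-r|\le\delta$ at all nodes, except with probability at most $2\mathcal Ne^{-2S\delta^2}\le1/(3k)$.

*Step 2: Supersolutions are preserved.* Suppose that $|\hat r-r|\le\delta$. The ratio $z=v_{i+1}/v_i$ satisfies
$$r+2(N-j)\delta\le z\le r+2(N-j+1)\delta\quad\text{on }E_j.$$
For $x\in E_j$, $j<N$, it follows that $Kz(x)\le r(x)+2(N-j)\delta\le z(x)$. This means that
$$\sum_yw_{xy}(a_{v_i}(x))\,v_{i+1}(y)\le v_{i+1}(x).$$
On $E_N$ we have $v_{i+1}\ge v_ir=V$. Thus $v_{i+1}$ is a supersolution. With probability at least $2/3$, this argument applies at all $k$ levels. We work on that event.

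*Step 3: Decay of the error.* If $v_i\le e^GV$ with $G\le L$, Lemma 4.1 yields
$$\frac{v_{i+1}}V\le e^G\Big(\frac1{1+G}+2(N+1)\delta\Big)\le\frac{e^{G+\varepsilon/4}}{1+G}.$$
Hence $v_i\le e^{G_i}V$, where
$$G_0=L,\qquad G_{i+1}=G_i-\log(1+G_i)+\varepsilon/4.$$
This sequence stays below $L$. As long as $G_{i+1}\ge1$, the integral of $(\log(1+u)-1/8)^{-1}$ over $[G_{i+1},G_i]$ is at least $1$. The sequence therefore falls below $1$ within
$$1+\int_1^L\frac{du}{\log(1+u)-1/8}=\frac L{\log L}+O\Big(\frac L{\log^2L}\Big)$$
steps. Moreover $G_{i+1}\le G_i^2/2+\varepsilon/4\le\max(G_i^2,\varepsilon/2)$. One more step brings the sequence below $5/8$. After a further $\log_2\log(1/\varepsilon)+O(1)$ steps, it is at most $\varepsilon/2$ and remains so.

*Step 4: Cost.* We evaluate (4.1) recursively, only at the nodes where it is needed. One value of $v_{i+1}$ involves at most $S(N+1)$ visits to nodes. Each visit needs one query and at most $m+1$ values of $v_i$. If $q_i$ is the cost of a value of $v_i$, then $q_0=0$ and $1+q_{i+1}\le2S(N+1)(m+1)(1+q_i)$. ∎

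### 4.2. Application to the recursive system

The derivative of $Y$ can be as large as $\Lambda e^M$, so a uniform time grid would be too expensive. The following estimate gives a grid of polynomial size. Its proof is a time-dilation argument in the spirit of Bénilan and Crandall [3].

**Lemma 4.2.** *Put $\Gamma=2M^2+4\Lambda(M+1)$ and $\tau_0=e^{-M}/\Lambda$. Then*
$$|\partial_tY(t,x)|\le\frac{\Gamma}{1-t+\tau_0}.$$

*Proof.* Let $y(\tau,x)=Y(1-\tau,x)$, so that $\partial_\tau y=f_x(\Delta y)$. For $s>1$ close to $1$, put $\beta=1+M(s-1)$ and $\chi=\beta/(1+Ms)$. Then $\chi M\le1$ and $\beta s-1=(s-1)(1+Ms)$. For every vector $u$,
$$u=\frac1{\beta s}\,\beta u+\Big(1-\frac1{\beta s}\Big)\chi u .$$
If $|u_i|\le M$ for all $i$, then $f_x(\chi u)\le2\Lambda$ by (3.3). Convexity gives
$$\beta sf_x(u)\le f_x(\beta u)+2\Lambda(\beta s-1).$$
Consequently
$$\beta y(s\tau,x)-(\beta-1)M-2\Lambda(\beta s-1)\tau$$
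is a subsolution on $[0,1/s]$, with initial value at most $H$. By comparison, and since $y\ge0$,
$$y(s\tau,x)-y(\tau,x)\le(s-1)\big[M^2+2\Lambda(1+Ms)\tau\big].$$
Dividing by $s-1$ and letting $s\downarrow1$, we get $\partial_\tau y\le\Gamma/(2\tau)$. By (3.3) we also have $-2\Lambda\le\partial_\tau y\le1/\tau_0$. Together these bounds give $|\partial_\tau y|\le\Gamma/(2\max(\tau,\tau_0))$. ∎

**Theorem 4.2.** *There is a positive integer $k_+=\kappa+O(M/\log^2M)$ such that*
$$\mathcal Q\le(nB^C)^{k_+}.$$
*Moreover, a randomized algorithm defines a feedback strategy whose expected loss is, with probability at least $2/3$, at most $e^{Y(0,\varnothing)+\varepsilon}$. Each of its positions is computed with at most $(n^2B^C)^{k_++1}$ queries.*

*Proof.* *Step 1: The grid.* Let
$$I=\int_0^1\frac{\Gamma\,dt}{1-t+\tau_0}=\Gamma\log(1+\Lambda e^M),\qquad N=\lceil C_1I^2/\varepsilon\rceil,\qquad\eta=I/N,$$
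where $C_1$ is a large constant. Then $N\le B^C$ and $N\eta^2\le\varepsilon/C_1$. Choose $0=t_0<\dots<t_N=1$ so that each cell carries mass $\eta$ in the above integral. On a cell of length $h$, each $Y(\cdot,x)$ varies by at most $\eta$, and $h\Lambda\le\eta$.

The nodes are the pairs $(j,x)$. From $(j,x)$, with $h=t_{j+1}-t_j$, we give $(j+1,x)$ the weight $(1-h\lambda(x))e^{hc_x(a)}$. When $\lambda_i(x)>0$, we give $(j+1,x^i)$ the weight $h\lambda_i(x)e^{-a\cdot\gamma_i(x)}$. These weights are log-convex and sum to $1$ at $a=0$. We put $V(N,x)=e^{H(x)}$.

*Step 2: Consistency.* For a positive function $v$ of the state, define
$$\Phi^av(x)=(c_x(a)+\Lambda)v(x)+\sum_i\lambda_i(x)e^{-a\cdot\gamma_i(x)}v(x^i),\qquad\Phi v=\min_a\Phi^av .$$
The operator $\Phi$ is nonnegative, monotone and positively homogeneous. Let $\mathcal T^av$ be the weighted sum for the action $a$, so that $\mathcal Tv=\min_a\mathcal T^av$. Since $e^z\ge1+z$,
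$$\mathcal T^av\ge(1-h\lambda)\big[(1-h\Lambda)v+h\Phi^av\big].\tag{4.2}$$
In particular, the minimum is attained, by (H1). If $h\Phi^av=O(\eta)v$ at $x$, then $hc_x(a)=O(\eta)$, and therefore
$$\mathcal T^av=(1-h\Lambda-h\lambda)v+h\Phi^av+O(\eta^2)v\quad\text{at }x.\tag{4.3}$$

The function $U=e^Y$ solves $-\partial_tU=\Phi U-(\Lambda+\lambda)U$. Take $v=U(t_{j+1},\cdot)$. On the $j$th cell we have $e^{-\eta}v\le U\le e^\eta v$, and integration gives
$$U(t_j,\cdot)-v=(1+O(\eta))\,h\Phi v-(1+O(\eta))\,h(\Lambda+\lambda)v .$$
The left side is $O(\eta)v$, so $h\Phi v=O(\eta)v$. We now use (4.2) for all actions, and (4.3) for a minimizer of $\Phi^av$. This gives $\mathcal Tv=(1+O(\eta^2))U(t_j,\cdot)$. Since $\mathcal T$ is monotone and homogeneous, we obtain
$$|\log V(j,x)-Y(t_j,x)|=O(N\eta^2)\le\varepsilon/4\tag{4.4}$$
at all nodes, if $C_1$ is large enough.

*Step 3: The value.* We have $e^{-1}\le V\le e^M$. Apply Theorem 4.1, with $L=M+1$ and $m=n+1$, to the nodes reachable from $(0,\varnothing)$. There are at most $(n+1)^{N+1}$ of them. Let $k_+$ be the smallest admissible $k$. Then $S\le B^C$, and $\log v_{k_+}(0,\varnothing)$ has the required accuracy and cost.

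*Step 4: The strategy.* Apply Theorem 4.1 instead to all $(N+1)2^n$ nodes, so that $S\le nB^C$. Let $\hat v=v_{k_+}$, and suppose that the construction succeeds. On $(t_j,t_{j+1}]$, hold the position $a_{\hat v}(j,X_{t-})$. It is computed from one query and at most $n+1$ values of $\hat v$.

Take $v=\hat v(j+1,\cdot)$. It is within a constant factor of $U(t_{j+1},\cdot)$, so $h\Phi v=O(\eta)v$. By (4.3), $\mathcal Tv\le(1+O(\eta))v$. Then (4.2) shows that the chosen feedback $a$ satisfies $h\Phi^av=O(\eta)v$ at every state.

By the Feynman–Kac formula, the expected loss propagates over the cell through the nonnegative matrix $e^{h\mathcal L}$, where $\mathcal L=\Phi^a-(\Lambda+\lambda)$. For the norm $\max_x|u(x)|/v(x)$, the matrix $h\mathcal L$ has operator norm $O(\eta)$. Using (4.3) once more, we get
$$e^{h\mathcal L}v=v+h\mathcal Lv+O(\eta^2)v=(1+O(\eta^2))\mathcal Tv\le(1+O(\eta^2))\,\hat v(j,\cdot).$$
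The expected loss is thus at most $e^{O(N\eta^2)}\hat v(0,\varnothing)$. By (4.4), this is at most $e^{Y(0,\varnothing)+\varepsilon}$ for large $C_1$. ∎

**Remark 4.1.** The query count also controls the computation. Each query is followed by at most one convex minimization over $A(x)$, which we treat as exact, and by polynomially many arithmetic operations. Only the random arrays and a recursion stack of depth $k_+$ are stored. The memory is therefore polynomial in $n$, $B$ and the size of the local data.

## 5. Lower bounds

### 5.1. Cascade markets

Take $D$ disjoint groups of names. A state has *rank* $j$ if it consists of exactly one name from each of the first $j$ groups. In a state of rank $j<D$, only the names of group $j+1$ can default. Their intensities are $\Lambda P_i$, where $P$ is a probability on the group. We take $b=\sigma=0$, and choose jumps and constraints such that
$$\min_{a\in A(x)}\sum_iP_ie^{-a\cdot\gamma_i}=1 .\tag{5.1}$$
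This holds, by Jensen's inequality, whenever $\sum_iP_i\gamma_i=0$. In all other states nothing moves and $A(x)=\{0\}$. The claim takes values in $[0,M]$ at rank $D$ and vanishes elsewhere. We call this a *cascade market*.

Put $y=H$ at rank $D$, and at lower ranks define
$$y(x)=\log\min_{a\in A(x)}\sum_iP_ie^{y(x^i)-a\cdot\gamma_i}.$$

**Lemma 5.1.** *A cascade market satisfies (H2) and (H3). If $\Lambda\ge2D+2\log(2/\varepsilon)$, then*
$$y(\varnothing)-\varepsilon\le Y(0,\varnothing)\le y(\varnothing).$$

*Proof.* Condition (H2) is clear. By (5.1), constants solve the differential equation in (3.2), which gives (H3).

Let $Z$ be a Poisson process of rate $\Lambda$. On the ranked states, both $e^{y(x)}$ and $e^{y(x)}\mathbb P(Z_{1-t}\ge D-|x|)$ solve the differential equation for $e^Y$. Their terminal values lie above and below $e^H$, respectively. By comparison, they enclose $e^Y$. Finally, $\mathbb P(Z_1<D)\le e^D\,\mathbb Ee^{-Z_1}\le e^{D-\Lambda/2}\le\varepsilon/2$. ∎

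An algorithm of accuracy $\varepsilon$ must therefore distinguish claims whose values $y(\varnothing)$ differ by $4\varepsilon$ or more. In each construction below the market is fixed and only the claim varies. Hence only queries at rank $D$ are informative.

### 5.2. The sharp exponent

We need a variant of the Gilbert–Varshamov construction.

**Lemma 5.2.** *Let $F$ be a field with $Q$ elements, let $mQ\le n$ and $0<\alpha<1$, and suppose that $q=\lfloor\alpha^2m/\log n\rfloor-2\ge1$. There are a subspace $\mathcal C\subset F^m$ and a word $w\in F^m$ such that:*

*(a) any $q$ coordinates of a uniform element of $\mathcal C$ are independent and uniform;*

*(b) every word of $w+\mathcal C$ has at most $(1/Q+\alpha)m$ zero coordinates.*

*Proof.* Let $\mathcal C$ be the row space of a uniform $k\times m$ matrix, where $k=\lfloor\alpha^2m/\log Q\rfloor$. Choose $w$ uniformly and independently. Property (a) holds unless the kernel of the matrix contains a nonzero vector with at most $q$ nonzero entries. This has probability at most $(mQ)^qQ^{-k}\le1/n$. By Hoeffding's inequality, (b) fails with probability at most $Q^ke^{-2\alpha^2m}\le n^{-3}$. ∎

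**Theorem 5.1.** *There is a positive integer $k_-=\kappa+O(M/\log^2M)$ such that, whenever $\Lambda\ge6(M+\log(1/\varepsilon))$,*
$$\mathcal Q\ge(n/B^C)^{k_-}.$$

*Proof.* Put $D_1=\lfloor(M-1)/(\log M+2)\rfloor$, and let $D_2$ be the largest integer $j$ with $12^{1-2^j}\ge4\varepsilon$. Then $k_-=D=D_1+D_2$ is positive and has the stated size, and Lemma 5.1 applies. Set $\alpha=1/(40M)$ and $m=\lfloor n/(2MD)\rfloor$, and take $q$ as in Lemma 5.2. For a suitable $C$, we have $q\ge n/B^C$ whenever $n\ge B^C$. For smaller $n$ the assertion reduces to $\mathcal Q\ge1$.

Each ranked state will carry a label $0$ or $1$, and the claim at rank $D$ will be $M$ times the label. We build the market backward, in such a way that $y(x)$ depends only on the rank and the label of $x$.

*Step 1: One group.* Suppose that the two values at rank $j+1$ are $y_0$ and $y_0+G$, with $0<G\le M$. Choose a field $F$ with $Q\le2M$ elements, put $\theta=1/Q$, and take $(\mathcal C,w)$ from Lemma 5.2.

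Group $j+1$ is $\{1,\dots,m\}\times F$, with the uniform probability $P$. It has at most $n/D$ names. The graph $T_u$ of a word $u\in F^m$ is a subset of the group, of mass $\theta$. There is one asset for each name $i'$ of the group. At the default of $i$, it jumps by $\mathbf 1_{\{i=i'\}}-1/(mQ)$, so (5.1) holds. The constraint set is the convex hull of $0$ and the vectors $G\mathbf 1_{T_u}$, $u\in\mathcal C$. The position $G\mathbf 1_{T_u}$ gains $G(\mathbf 1_{T_u}(i)-\theta)$.

A state $x$ of rank $j$ with label $0$ draws a uniform word $u$ from $\mathcal C$. With label $1$, it draws $u$ from $w+\mathcal C$. Its successor $x^i$ receives the label $\mathbf 1_{T_u}(i)$. Different states use independent randomness.

*Step 2: The two values.* For label $0$, the continuation value can be hedged exactly, and $y(x)=y_0+\theta G$ by Jensen's inequality.

Translations by words of $\mathcal C$ permute the group and preserve $P$ and the set of available gains. They act transitively on $w+\mathcal C$. For label $1$, the value therefore does not depend on the word drawn, and we may take $u=w$. Tilting $P$ by $\exp(G\mathbf 1_{T_w})$ gives the probability
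$$\widetilde P=(1-\omega)P+\omega P(\,\cdot\mid T_w),\qquad\omega=\frac{\theta(e^G-1)}{1+\theta(e^G-1)}.$$
For $u\in\mathcal C$, property (b) gives $P(T_u\mid T_w)\le\theta+\alpha$. Every available gain thus has mean at most $\alpha\omega G$ under $\widetilde P$. Jensen's inequality under $\widetilde P$ shows that the gap $G'$ between the two values at rank $j$ satisfies
$$G'\ge\log(1-\theta+\theta e^G)-\theta G-\alpha\omega G.\tag{5.2}$$

*Step 3: Iteration.* For the last $D_1$ groups, let $Q$ be the power of two in $[M,2M)$. Then (5.2) gives $G'\ge G-\log M-2$. The gap starts at $M$, so it is at least $1$ after these steps.

For the other $D_2$ groups, take $Q=2$. Then (5.2) reads
$$G'\ge\log\cosh(G/2)-\alpha G\tanh(G/2)\ge\min(G,1)^2/12 .$$
For $G\le1$, the last inequality follows from $\log\cosh(G/2)\ge G^2/8-G^4/192$. For $G\ge1$, it follows from $\log\cosh(G/2)\ge G\log\cosh(1/2)$. The gap at $\varnothing$ is therefore at least $12^{1-2^{D_2}}\ge4\varepsilon$.

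*Step 4: Indistinguishability.* We use the composition of bounded indistinguishability, a notion studied in [7]. Let $x$ have rank $D-j$. We claim that the labels of any fewer than $q^j$ descendants of $x$ of rank $D$ have a joint law that does not depend on the label of $x$.

This is trivial for $j=0$. For $j\ge1$, fewer than $q$ successors of $x$ have $q^{j-1}$ or more of the chosen descendants. Given the labels of all the successors, their subtrees are independent. By induction, the conditional law of the chosen labels depends only on the labels of those fewer than $q$ successors. These depend on fewer than $q$ coordinates of the word drawn at $x$. By (a), the coordinates are independent and uniform for either label of $x$. This proves the claim.

Fix the random numbers of an algorithm making fewer than $q^D$ queries. Each possible transcript prescribes the labels of fewer than $q^D$ states of rank $D$. It therefore has the same probability for both labels of $\varnothing$. The output has the same law in the two cases, so by Step 3 it cannot be correct with probability $2/3$ in both. ∎

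### 5.3. One asset and no constraint

The previous construction uses many assets and special constraints. Neither is needed for the order of the exponent.

**Theorem 5.2.** *There are constants $c>0$ and $n_0$ such that, for $n\ge n_0$, $\Lambda\ge n$, $M\le n$ and $\varepsilon\ge1/n$,*
$$\mathcal Q\ge n^{c\kappa}.$$
*The bound holds for markets with one asset, whose price is a martingale and can be traded without constraint.*

*Proof.* We use a cascade market with total intensity $n$ and at most $n/4$ groups, so that Lemma 5.1 applies for large $n$. Each group has four equally likely names $(\xi,\zeta)\in\{-1,1\}^2$. The asset jumps by $\xi/2$, and $A=\mathbb R$ while the market moves. If the four successor values depend only on $\xi$, then $y(x)$ is their mean. If they depend only on $\zeta$, then $e^{y(x)}$ is the mean of their exponentials.

Let $q$ be the power of two in $(n^{1/12}/2,n^{1/12}]$. Put $J=4q^4=2^\ell$ and $L=16q^{10}$. A *block* is a subtree spanning $L+\ell$ consecutive groups. For large $n$, there is room for $q$ layers of blocks.

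*Step 1: A block.* Let $\theta\in[1/q,1/4]$ be a power of two, and let $S$ be binomial with parameters $(L,1/2)$. Choose an integer $s_0$ with $\mathbb P(S>s_0)\le2\theta<\mathbb P(S\ge s_0)$. Let $\phi(s)$ be the point of $[\theta,1-\theta]$ nearest to $(s-s_0)/J$. The atoms of $S$ have mass at most $L^{-1/2}$, and $JL^{-1/2}\le\theta$. Hence
$$\mathbb P(\phi(S)=\theta)\ge1-2\theta,\qquad\mathbb P(\phi(S)=1-\theta)\ge\theta.\tag{5.3}$$

A block carries the label of its root. Attach an independent fair sign $s_x$ to every state from which one of its first $L$ steps is taken. A default $(\xi,\zeta)$ from $x$ *scores* if $s_x\xi=1$ when the label is $0$, and if $s_x\zeta=1$ when the label is $1$.

For each state $z$ reached after $L$ steps, with total score $S(z)$, draw independently a uniform subset of $\{-1,1\}^\ell$ of size $J\phi(S(z))$. An exit of the block below $z$ receives label $1$ exactly when its last $\ell$ values of $\xi$ form an element of this subset. The pair made of $z$ and these values is the *ticket* of the exit. Each exit starts a new block with independent randomness. After $D\le q$ layers, the claim is $G_0$ times the label.

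Suppose that the exits have values $y_0$ and $y_0+G$. The value at $z$ is then $y_0+G\phi(S(z))$. The value at the root is $y_0+G\,\mathbb E\phi(S)$ for label $0$, and $y_0+\log\mathbb Ee^{G\phi(S)}$ for label $1$. The new gap is
$$G'=\log\mathbb Ee^{G\phi(S)}-G\,\mathbb E\phi(S).\tag{5.4}$$

*Step 2: A few tickets reveal little.* Fix at most $q$ distinct tickets in a block. During the first $L$ steps, their paths branch at fewer than $q$ states. At any other state on these paths only one name $(\xi,\zeta)$ is used; multiply the sign there by $\xi\zeta$. This couples the two labels so that the relevant scores differ by at most $q$. The sizes of the relevant subsets then differ by at most $q$ as well.

Given the sizes, the probability of a pattern of labels is a product of at most $q$ factors from sampling without replacement. The denominators do not depend on the sizes. Each numerator is at least $\theta J-q\ge2q^3$ and changes by at most $q$. The probabilities of any pattern under the two labels are thus positive and within a factor $e^{1/(2q)}$ of each other.

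Let $p_0$ and $p_1$ be the conditional probabilities, under the two labels of the block, that a new ticket has label $1$. If fewer than $q$ tickets of the block have been seen, we conclude that $|p_0-p_1|\le1/q$.

*Step 3: Removing a layer.* We use a simulation device of the kind found in [11]. Consider a procedure that reads labels of exits of one layer. To answer a request for a new ticket in a block with label $e$, draw a fresh uniform variable $U$ and return $\mathbf 1_{\{U\le p_e\}}$. For every assignment of labels to the blocks, the answers have the correct law.

For the first $q$ tickets of a block, we need to read $e$ only if $U$ lies between $p_0$ and $p_1$. If a further ticket is requested, we read $e$. The expected number of block labels read is thus at most $2/q$ times the expected number of requests.

Apply this $D$ times to an algorithm making $\mathcal Q$ queries. We obtain a procedure with the same output law, which reads the label of $\varnothing$ with probability at most $(2/q)^D\mathcal Q$. If the gap at $\varnothing$ is at least $4\varepsilon$, this probability must be at least $1/3$. For $D\ge1$ and large $n$, it follows that
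$$\mathcal Q\ge\tfrac13(q/2)^D\ge n^{D/13}.\tag{5.5}$$

*Step 4: Dependence on $\varepsilon$.* Take $G_0=1$ and $\theta=1/4$. By (5.3), $\phi(S)$ has variance at least $1/32$. For $0\le g\le1$, the law tilted by $e^{g\phi(S)}$ has density at least $1/2$, so the tilted variance is at least $1/64$. This variance is the second derivative of the right side of (5.4) at $G=g$. Hence $G^2/128\le G'\le G$ for $G\le1$. Take the largest $D$ with $128^{1-2^D}\ge4\varepsilon$. Then $1\le D\le q$, and (5.5) gives $\mathcal Q\ge n^{c\log\log(1/\varepsilon)}$. This also settles the case $M<16$.

*Step 5: Dependence on $M$.* If $16\le M\le q$, take $G_0=M$ and $\theta\in[1/M,2/M)$. By (5.3), $\mathbb E\phi(S)\le3\theta$, and (5.4) gives
$$G'\ge G-4\theta G+\log\theta\ge G-8-\log M.$$
With $D=\lfloor(M-1)/(8+\log M)\rfloor$, the final gap is at least $1$. Thus $\mathcal Q\ge n^{cM/\log M}$.

If $M>q$, we hide a path, as in [16]. Use $D=\lfloor M/4\rfloor$ groups. Compare the zero claim with the claim that pays $M$ when the values of $\zeta$ form a prescribed word. The latter has $y(\varnothing)=\log(1+2^{-D}(e^M-1))\ge1$. When run on the zero claim, a correct algorithm must query each of the $2^D$ words with probability at least $1/3$. Hence $\mathcal Q\ge2^D/3\ge n^{cM/\log M}$, because $\log n\le13\log M$.

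The larger of the bounds from Steps 4 and 5 proves the theorem. ∎

### 5.4. Nonconvex constraints

The existence theory of [15] allows arbitrary closed constraints. For the complexity, convexity is essential.

**Proposition 5.1.** *Suppose that two-point constraint sets containing $0$ are allowed in (H1). For $\Lambda=n$, $M=2$, $\varepsilon=10^{-3}$ and large $n$, at least $2^{\lfloor n/4\rfloor}/3$ queries are needed.*

*Proof.* Use $D=\lfloor n/4\rfloor$ groups of two names, with probabilities $p=1-1/D$ and $1-p$. The single asset jumps by $1/2$ and $-1/2$, respectively. Let $A=\{0,\,2\log(p/(1-p))\}$. The two actions have weights $(p,1-p)$ and $(1-p,p)$, so (5.1) holds. Lemma 5.1 applies, since its proof does not use convexity.

The claim equal to $1$ at rank $D$ has $y(\varnothing)=1$. If we change it to $0$ at a single state, the investor can put weight $p$ on each step toward that state. Then $e^{y(\varnothing)}\le e-(e-1)p^D\le e-(e-1)/4$, so $y(\varnothing)<0.9$. On the first claim, a correct algorithm must therefore query each of the $2^D$ states with probability at least $1/3$. ∎

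## 6. Applications

Theorems 4.2, 5.1 and 5.2 combine as follows.

**Corollary 6.1.** *Let $n\to\infty$.*

*(i) If $B=n^{o(1)}$ and $\Lambda\ge6(M+\log(1/\varepsilon))$, then*
$$\frac{\log\mathcal Q}{\log n}=(1+o(1))\Big[\frac M{\log M}+\log_2\log\frac1\varepsilon+O\Big(\frac M{\log^2M}\Big)\Big].$$
*In particular, $\mathcal Q=n^{(1+o(1))\kappa}$ when $\kappa\to\infty$.*

*(ii) If $n\le\Lambda\le n^2$, $M\le n$ and $\varepsilon\ge1/n$, then $\mathcal Q=n^{\Theta(\kappa)}$. In this range, $\mathcal Q$ is polynomial in $n$ if and only if $M$ and $1/\varepsilon$ are bounded. It is $2^{o(n)}$ if and only if $M=o(n)$.*

In the range of (ii), the full recursion is thus of optimal exponential order precisely when $M$ is proportional to the number of names. The next example describes a common situation in which $M$ is bounded instead.

**Example 6.1 (Bounded gross exposure).** Suppose that $H$ takes values in an interval of length $\overline H$, as does a tranche or a basket default swap with fixed notional. Suppose also that $\sum_l|a_l|\le\overline a$ on $A(x)$, and that the expected returns $b+\sum_i\lambda_i\gamma_i$ have coordinates bounded by $\overline\mu$ in absolute value. The inequality $e^{-z}-1\ge-z$ gives $-\overline a\,\overline\mu\le f_x(0)\le0$. By comparison,
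$$\min H-\overline a\,\overline\mu\le Y\le\max H.$$
After a shift of $H$, (H3) holds with $M=\max(2,\overline H+\overline a\,\overline\mu)$, which does not depend on $n$. If $\Lambda$ is polynomial in $n$, then for each fixed $\varepsilon$ the value and the positions of an $\varepsilon$-optimal strategy are computed at polynomial cost. This holds for every pattern of contagion in intensities and in prices.

**Remark 6.1.** Section 4 uses little of the default structure. Its proofs apply unchanged to any finite Markov chain with at most $n$ transitions from each state. The state may therefore record the order of the defaults, finitely valued marks, ratings or regimes. The only change is that the additional factor $n$ in Step 4 of Theorem 4.2 becomes the logarithm of the number of states.

Likewise, $c_x(a)$ and $-a\cdot\gamma_i$ may be replaced by any continuous convex functions vanishing at $0$, subject to (H1)–(H3). The choices $\frac12p(p+1)|\sigma'a|^2-p\,b\cdot a$ and $-p\log(1+a\cdot\gamma_i)$ give the same upper bound for the power utility $-z^{-p}$, $p>0$. Here $a$ is the vector of wealth proportions, constrained to a compact convex set on which $1+a\cdot\gamma_i>0$.
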